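\documentclass[a4paper,12pt]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cc}[1]{\overline{#1}}
\newcommand{\op}[1]{\mathcal{#1}}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1 \rangle}
\DeclareMathOperator{\imagpart}{Im}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{The set of $L^2$-decay rates for dissipative cubic derivative
nonlinear Schr\"odinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:}\
We determine all exponents $\theta$ for which a small solution of a
dissipative cubic derivative nonlinear Schr\"odinger equation on the line,
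with data in $H^3\cap H^{2,1}$, can have $L^2$ norm of exact order
$(\log t)^{-\theta}$. For weakly dissipative nonlinearities they form the
set $\{1/4\}\cup(1/3,1/2]$. In particular, a solution which is
$o((\log t)^{-1/4})$ in $L^2$ is automatically $o((\log t)^{-1/3})$.
For strictly dissipative nonlinearities the set is $(3/7,1/2]$ or $\{1/2\}$.

\section{Introduction and the main results}

This paper concerns the decay in $L^2$ of complex-valued solutions to
\begin{align}\label{nls}
 \left\{\begin{array}{cl}
  i\pa_t u+\frac12\pa_x^2u=N(u,\pa_xu), & t>0,\ x\in\R,\\
  u(0,x)=\varphi(x), & x\in\R,
 \end{array}\right.
\end{align}
where $N$ is a homogeneous polynomial of degree three in
$(u,\cc u,u_x,\cc{u_x})$. We write $\jb x=(1+x^2)^{1/2}$,
$\|\phi\|_{H^{2,1}}=\|\jb x\phi\|_{H^2}$ and
$\hat\phi(\xi)=\op F\phi(\xi)=(2\pi)^{-1/2}\int e^{-ix\xi}\phi(x)\,dx$.
The size $\eps=\|\varphi\|_{H^3\cap H^{2,1}}$ of the data will be small.
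As usual in this subject, the monomials $u^3$, $\cc u^3$ and $|u|^2\cc u$
are supposed to be absent, which means that
\begin{align}\label{gi}
 N(e^{i\vartheta},0)=e^{i\vartheta}N(1,0),\qquad \vartheta\in\R.
\end{align}
The long-range part of $N$ and its dissipation are described by the
polynomials
\[
 \nu(\xi)=\frac1{2\pi i}\oint_{|z|=1}N(z,i\xi z)\frac{dz}{z^2},
 \qquad p(\xi)=-\imagpart\nu(\xi).
\]
When $p\ge0$ on $\R$, small data give rise to a unique solution in
$C([0,\infty);H^3\cap H^{2,1})$; see \cite{HN}, \cite{SagSu} and their
references. Since $\deg p\le3$, a non-negative $p\not\equiv0$ has one of the
following forms, with $c_0,c_1>0$ and $\xi_0\in\R$:
\[
 {\bf(I)}\ \ p=c_0(\xi-\xi_0)^2,\qquad
 {\bf(II)}\ \ p=c_0,\qquad
 {\bf(III)}\ \ p=c_0(\xi-\xi_0)^2+c_1.
\]
Examples are $-i|u_x|^2u$, $-i|u|^2u+i|u_x|^2u_x$ and $-i|u+u_x|^2u$,
respectively. Case (I) is called weakly dissipative, and the other two
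strictly dissipative. The following is known about $\|u(t)\|_{L^2}$.
\begin{itemize}
\item[{\bf(i)}]
Li, Nishii, Sagawa and Sunagawa \cite{LNSS1} proved the upper bound
$C\eps(1+\eps^2\log(t+2))^{-\theta}$ for every $\theta<1/4$ in all three
cases. They obtained every exponent $\theta<3/8$ in the strictly
dissipative cases, and asked for the optimal rates. In case (III) the
exponent $1/2$ had been reached by Li and Sunagawa \cite{LiS}.
\item[{\bf(ii)}]
In \cite{LNSS2} the authors of \cite{LNSS1} reached $\theta=1/4$ in case (I).
For $\varphi=\delta\psi$, with $\delta$ small depending on $\psi$, they also
found lower bounds. These are of order $(\log t)^{-1/4}$ in case (I) if
$\hat\psi(\xi_0)\ne0$, and of order $(\log t)^{-1/2}$ in cases (II) and (III)
if $\psi\ne0$.
\item[{\bf(iii)}]
The abstract of a recent preprint by Li, Sagawa, Sunagawa and Washio
\cite{LSSW} states that, in case (I), the order
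$\delta^{1/2}(\log t)^{-1/4}$ is optimal if $\hat\psi(\xi_0)\ne0$, and that the
decay is enhanced if $\hat\psi(\xi_0)=0$.
\item[{\bf(iv)}]
For $N=c|u|^2u$ with $\imagpart c<0$, Ogawa and Sato \cite{OS} obtained all
exponents below $k/(2k+1)$ for solutions with $H^k$ regularity (see also
\cite{HLN}). Kita and Sato \cite{KS} showed that the exponent $1/2$ is
attained, and that no non-trivial solution exceeds it.
\end{itemize}

In case (I) these results identify the slowest rate. Our purpose is to
find all rates that occur, in each of the three cases.

\begin{thm}\label{thm1}
Assume \eqref{gi}, $p\ge0$ and $p\not\equiv0$. There is $\eps_0>0$, depending
only on $N$, such that the solution to \eqref{nls} has the following
properties whenever $0<\eps\le\eps_0$.
\begin{itemize}
\item[$(1)$]
The limit of $(\log t)^{1/2}\|u(t)\|_{L^2}$ as $t\to\infty$ exists in
$(0,\infty]$. It is finite in case {\rm(III)}.
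\item[$(2)$]
In case {\rm(I)}, the limit $m=\lim_{t\to\infty}|\hat u(t,\xi_0)|$ exists, and
\begin{align}\label{const}
 \lim_{t\to\infty}(\log t)^{1/2}\|u(t)\|_{L^2}^2=\frac{\pi m}{\sqrt{2c_0}},
 \qquad \bigl|m-|\hat\varphi(\xi_0)|\bigr|\le C\eps^3.
\end{align}
If $m=0$, then
\begin{align}\label{gap}
 \|u(t)\|_{L^2}=o\bigl((\log t)^{-1/3}\bigr)\qquad(t\to\infty).
\end{align}
\item[$(3)$]
In case {\rm(II)}, $\|u(t)\|_{L^2}=o\bigl((\log t)^{-3/7}\bigr)$ as
$t\to\infty$.
\end{itemize}
\end{thm}

The second theorem shows that there is no further restriction on the
exponent.

\begin{thm}\label{thm2}
Under the assumptions of Theorem~\ref{thm1}, put
\[
 \Theta=\begin{cases}
 \{\frac14\}\cup(\frac13,\frac12]&\text{in case {\rm(I)}},\\[1mm]
 (\frac37,\frac12]&\text{in case {\rm(II)}},\\[1mm]
 \{\frac12\}&\text{in case {\rm(III)}}.
 \end{cases}
\]
If $0<\eps\le\eps_0$ and $(\log t)^\theta\|u(t)\|_{L^2}$ stays between two
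positive constants for large $t$, then $\theta\in\Theta$. Conversely, for
every $\theta\in\Theta$ there are arbitrarily small
$\varphi\in H^3\cap H^{2,1}$ for which $(\log t)^\theta\|u(t)\|_{L^2}$ has a
finite positive limit.
\end{thm}

\begin{rmk}
The main new assertions are the gap \eqref{gap}, part (3) of
Theorem~\ref{thm1}, and Theorem~\ref{thm2}. Part (1) and \eqref{const} are
short deductions from the asymptotic formula of \cite{LNSS2}. Formula
\eqref{const} may overlap with \cite{LSSW}; our comparison with that
preprint rests on its abstract. The number $3/7$ is the case $k=3$ of the
exponent in (iv). Here it is obtained without loss, and for nonlinearities
which contain derivatives and need not be gauge invariant.
\end{rmk}

\begin{rmk}
The hypothesis $m=0$ in \eqref{gap} cannot be replaced by
$\hat\varphi(\xi_0)=0$. An example is given in Remark~\ref{rmk_final}.
\end{rmk}

\section{Proof}

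There are six steps. Step~1 expresses $\|u(t)\|_{L^2}$ through a limiting
amplitude $a(\xi)$. Steps~2 and~3 study $a$ near $\xi_0$, and Step~4 studies
it near infinity. In Step~5 we construct solutions with prescribed decay.
The theorems are deduced in the final step.

We abbreviate $N(u,u_x)$ to $N(u)$, and set $|u|_1=|u|+|u_x|$ and
\[
 D=-i\pa_x,\quad \op L=i\pa_t-\tfrac12D^2,\quad \op U(t)=e^{-itD^2/2},\quad
 \op J=x-tD=\op U(t)x\,\op U(-t).
\]
We fix $\gamma=10^{-5}$ and an even function $\chi_0\in C_0^\infty((-2,2))$
with $0\le\chi_0\le1$ and $\chi_0=1$ on $[-1,1]$.
\\

\noindent\underline{\bf Step 1:}\
Let $\alpha(t,\xi)=\op F[\op U(-t)u(t)](\xi)$, so that $|\alpha|=|\hat u|$.
We take the following facts from the literature.

\begin{lem}\label{lem_known}
Assume \eqref{gi} and $p\ge0$, and let $\eps$ be small. Then
\begin{align}\label{apriori}
 \jb\xi^2|\alpha(t,\xi)|\le C\eps,\qquad
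 \|u(t)\|_{H^3}+\|\op Ju(t)\|_{H^2}\le C\eps(1+t)^\gamma
\end{align}
for $t\ge0$. Moreover, there is a function $a$ with
$0\le a(\xi)\le C\eps\jb\xi^{-2}$ such that
\begin{align}\label{amp}
 \left||\alpha(t,\xi)|-\frac{a(\xi)}{\sqrt{1+2p(\xi)a(\xi)^2\log t}}\right|
 \le\frac{C\eps^3}{t^{1/5}\jb\xi^2},\qquad t\ge1,\ \xi\in\R.
\end{align}
\end{lem}

The bounds \eqref{apriori} are \cite[Lemma~2.2]{LNSS1}; any fixed
$\gamma\in(0,1/12)$ is allowed (see \cite[Section~4]{SagSu}). By
\cite[Lemmas~2.1 and~3.1]{LNSS2}, there is a solution of
$i\pa_\tau A=\nu|A|^2A$ with
$|\alpha(t,\xi)-A(\log t,\xi)|\le C\eps^3t^{-\kappa'}\jb\xi^{-2}$ for every
$\kappa'<\kappa$. Here $\kappa=1/4-3\gamma$ by \cite[Section~2]{LNSS1}.
This gives \eqref{amp} with $a=|A(0,\cdot)|$.

Since $pa^2$ is bounded, \eqref{amp} shows that
$|\alpha|(1-2p|\alpha|^2\log t)^{-1/2}$ is defined for large $t$ and tends to
$a$ uniformly. Hence $a$ is continuous. Plancherel's theorem gives
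\begin{align}\label{mass}
 \|u(t)\|_{L^2}=M_a(\log t)^{1/2}+O(t^{-1/5}),\qquad
 M_a(\tau):=\int_\R\frac{a^2\,d\xi}{1+2pa^2\tau}.
\end{align}

The kernel of $\op U(t)$ and the bound
$\|y^{-1}(e^{iy^2/2t}-1)\|_{L^2_y}\le Ct^{-1/4}$ yield the standard estimate
\begin{align}\label{disp}
 \bigl||v(x)|-t^{-1/2}|\op F[\op U(-t)v](x/t)|\bigr|
 \le Ct^{-3/4}\|\op Jv\|_{L^2}.
\end{align}
Combining it with \eqref{apriori} and $x/t=D+t^{-1}\op J$, we obtain
\begin{align}\label{pw}
 \|u(t)\|_{W^{2,\infty}}\le\frac{C\eps}{(1+t)^{1/2}}\quad(t\ge0),\qquad
 |u(t,x)|_1\le\frac{C\eps}{t^{1/2}\jb{x/t}}\quad(t\ge1).
\end{align}

Next we show that
\begin{align}\label{nonzero}
 \varphi\ne0\quad\Longrightarrow\quad a\not\equiv0.
\end{align}
Integration by parts gives
$\|u_x\|_{L^4}^2\le3\|u_{xx}\|_{L^\infty}\|u\|_{L^2}$. Therefore
$\|N(u)\|_{L^2}\le C\|u\|_{W^{2,\infty}}^2\|u\|_{L^2}$, and \eqref{pw} implies
$\|u(t)\|_{L^2}\ge(1+t)^{-C\eps^2}\|\varphi\|_{L^2}$. If $C\eps^2<1/5$, this and
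\eqref{mass} prove \eqref{nonzero}.
\\

\noindent\underline{\bf Step 2:}\
We use the correction of $\op Ju$ introduced by Hayashi and Naumkin \cite{HN}
(see also the appendix of \cite{SagSu}). We derive it again because we need
the form of the source term as well as its size.

Write $v_+=v$ and $v_-=\cc v$. A factor $\pa_x^ju_\sigma$ has \emph{charge}
$\sigma=\pm1$, and the charge of a product is the sum of the charges of its
factors. The letters $f_l$ stand for factors $\pa_x^ju_\pm$ with $j\le1$, and
$\tilde f$ stands for such a factor with $j\le2$.

\begin{lem}\label{lem_V}
There is a cubic homogeneous polynomial $P$ in $(u,\cc u,u_x,\cc{u_x})$ such
that $V=\op Ju-2itP$ has the following property for $t\ge1$. Up to a term
bounded by $Ct^{-1}|u|_1(|\op Ju|+|\op Ju_x|)^2$, the function $F=\op LV$ is a
linear combination of
\begin{align}\label{types}
 f_1\tilde f\,\pa_x^j(\op Ju)_\pm\ \ (j\le2),\qquad
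 f_1f_2\tilde f,\qquad t f_1f_2f_3f_4\tilde f.
\end{align}
\end{lem}

\begin{proof}
Put $\op J_\sigma=x+i\sigma t\pa_x$, so that
$\op J_\sigma v_\sigma=(\op Jv)_\sigma$. A factor $f$ of charge $\sigma$ satisfies
\begin{align}\label{trade}
 \pa_xf=i\sigma\Bigl(\frac xtf-\frac1t\op J_\sigma f\Bigr).
\end{align}
By \eqref{gi}, a monomial of $N$ of charge $k\ne1$ can be written as
$(\pa_xf_1)f_2f_3$ with $f_1=u_\sigma$. Note that $k$ is odd. By \eqref{trade},
this monomial equals $\frac\sigma k\pa_x(f_1f_2f_3)$ plus $t^{-1}$ times a
combination of the products obtained from $f_1f_2f_3$ by applying the
appropriate $\op J_\pm$ to one factor. Thus $N=N_1+\pa_xP+t^{-1}Q$, where $N_1$
has charge one and $Q$ is a combination of such products.

With $\op Z=x\pa_x+2t\pa_t$ we have $\op J\pa_x=\op Z+2it\op L$. Since
$[\op L,\op J]=0$, it follows that
\[
 F=\op JN_1+(\op Z+2)P+(x/t+i\pa_x)Q.
\]
For the first term we use
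$\op J(v_1v_2\cc{v_3})=(\op Jv_1)v_2\cc{v_3}+v_1(\op Jv_2)\cc{v_3}
-v_1v_2\cc{\op Jv_3}$. For the second we use the Leibniz rule and
$\op Z\pa_x^ju=\op J\pa_x^{j+1}u-2it\pa_x^jN$ for $j\le1$. In the third we
attach $x/t$ to a factor which carries no $\op J_\pm$, and use \eqref{trade}.
The relation $[\pa_x,\op J]=1$ then gives the stated form.
\end{proof}

From \eqref{apriori}, \eqref{pw} and the lemma we read off
\begin{align}\label{Fbound}
 \|V\|_{H^2}\le Ct^\gamma,\qquad |F|\le|u|_1F_0\quad\text{with}\quad
 \|F_0\|_{L^2}\le Ct^{-1/2+\gamma}.
\end{align}
In particular, $\|F\|_{L^2}\le Ct^{-1+\gamma}$ and
$\|F\|_{L^1}\le Ct^{-1/2+\gamma}$.
\\

\noindent\underline{\bf Step 3:}\
The gap in $\Theta$ comes from the next lemma. The bound \eqref{apriori}
alone gives only a H\"older exponent below $1/2$, so the task is to remove the
growth factor $t^\gamma$ near the frequency $\xi_0$.

\begin{lem}\label{lem_zero}
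In case {\rm(I)}, if $a(\xi_0)=0$, then $a(\xi)=o(|\xi-\xi_0|^{1/2})$ as
$\xi\to\xi_0$.
\end{lem}

\begin{proof}
Let $h=|\xi_1-\xi_0|>0$ be small, and let $\hat\psi$ be $h^{-1/2}$ times the
indicator function of the interval between $\xi_0$ and $\xi_1$. Then
$\|\psi\|_{L^2}=1$ and $|\psi|\le h^{1/2}$. Put
\[
 \eta=10^{-3},\qquad t_1=h^{-1+\eta},\qquad t_2=h^{-1-\eta},\qquad t_3=h^{-3}.
\]
We have $\op F\op U(-t)\op Ju=i\pa_\xi\alpha$, and $p(\xi_1)\log t_3\to0$ as
$h\to0$. So \eqref{amp}, used at $(t_3,\xi_0)$ and $(t_3,\xi_1)$, gives
\begin{align}\label{test}
 a(\xi_1)\le2h^{1/2}\bigl|(\op Ju(t_3),\op U(t_3)\psi)_{L^2}\bigr|+Ch^{3/5}.
\end{align}
We must show that the inner product tends to zero with $h$. A first
consequence of \eqref{test} and \eqref{apriori} is
$a(\xi)\le C|\xi-\xi_0|^{2/5}$. By \eqref{amp}, \eqref{disp} and \eqref{pw},
this implies
\begin{align}\label{ray}
 |u(t,x)|_1\le Ct^{-1/2}\bigl(|x/t-\xi_0|^{2/5}+t^{-1/5}\bigr),\qquad t\ge1.
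\end{align}

\smallskip
\emph{The interval $[t_2,t_3]$.}
If $|x-\xi_0t|\ge2ht$, one integration by parts gives
$|\op U(t)\psi(x)|\le Ch^{-1/2}|x-\xi_0t|^{-1}$. For $t\ge t_2$, the $L^2$ norm of
$\op U(t)\psi$ on $\{|x/t-\xi_0|\ge h^{\eta/2}\}$ is therefore at most
$Ch^{\eta/4}$. Using \eqref{ray} on the complement, we get
$\||u|_1\op U(t)\psi\|_{L^2}\le Ch^{\eta/5}t^{-1/2}$. Hence, by \eqref{Fbound},
\[
 \bigl|(t_3P(t_3),\op U(t_3)\psi)_{L^2}\bigr|
 +\int_{t_2}^{t_3}\bigl|(F,\op U(t)\psi)_{L^2}\bigr|\,dt
 \le Ch^{\eta/5-3\gamma}\to0.
\]
It remains to prove that $(V(t_2),\op U(t_2)\psi)_{L^2}\to0$.

\smallskip
\emph{The interval $[1,t_1]$.}
Set
\[
 S(t)=\op U(-t)\chi_0\bigl(h^{-3/4}(D-\xi_0)\bigr),\qquad z(t)=S(t)V(t),\qquad
 \|v\|_*=\int_\R|v||\psi|\,dy.
\]
Then $i\pa_tz=SF$ and $\|v\|_*\le\min\{\|v\|_{L^2},h^{1/2}\|v\|_{L^1}\}$. Since
$(V(t),\op U(t)\psi)_{L^2}=(z(t),\psi)_{L^2}$, it suffices to show that
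$\|z(t_2)\|_*\to0$. For $t\le t_2$ we have $th^{3/2}\le1$, and thus
\begin{align}\label{kernel}
 S(t)v(y)=\int_\R K_t(y+\xi_0t-x)v(x)\,dx,\qquad
 |K_t(x)|\le Ch^{3/4}\jb{h^{3/4}x}^{-2}.
\end{align}
In particular $S(t)$ is uniformly bounded on $L^1$. Consequently
\begin{align}\label{early}
 \|z(t_1)\|_*\le\|S(1)V(1)\|_{L^2}+Ch^{1/2}t_1^{1/2+\gamma}\to0.
\end{align}
The first term tends to zero because $V(1)$ is a fixed element of $L^2$.

\smallskip
\emph{The interval $[t_1,t_2]$: non-resonant terms.}
We integrate by parts in $x$ and $t$, in the spirit of the space-time
resonance method \cite{GMS}. Write $G\simeq0$ if
\[
 \sup_{t_1\le t\le t_2}\Bigl\|\int_{t_1}^tS(t')G(t')\,dt'\Bigr\|_*\le Ch^c
\]
for some $c>0$. This holds if $\|SG\|_{L^2}\le Ch^{c'}t^{-1}$ with $c'>0$. It
also holds if $\|G\|_{L^1}\le Ch^\eta t^{-1/2}$. Consider the polynomials
\begin{align*}
 \Omega_{k,\sigma}(\xi)&=\xi_0^2-k\xi^2-\sigma(\xi_0-k\xi)^2
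 &&(k=0,\pm2;\ \sigma=\pm1),\\
 \Omega_k(\xi)&=\xi_0-k\xi&&(k=\pm1,\pm3,\pm5).
\end{align*}
The only ones that vanish identically are $\Omega_{0,+}$ and, if $\xi_0=0$,
$\Omega_{0,-}$. Let $E$ be the finite set of real zeros of the others. With
$\lambda=h^{3\eta}$, choose a smooth $\chi$ with $0\le\chi\le1$ and
$|\chi'|\le C/\lambda$ such that
\begin{gather*}
 \chi=1\ \text{ on }\ \{|\xi|\le1/\lambda,\ \dist(\xi,E)\ge2\lambda\},\\
 \supp\chi\subset\{|\xi|\le2/\lambda,\ \dist(\xi,E)\ge\lambda\}.
\end{gather*}
For the rest of this proof $\xi$ means $x/t$. By \eqref{pw} and \eqref{Fbound},
$\|(1-\chi)F\|_{L^1}\le C\lambda^{1/2}t^{-1/2+\gamma}$, so $F\simeq\chi F$.

On $\supp\chi$, the difference
\begin{align}\label{replace}
 D^ju-\xi^ju=-t^{-1}\sum_{l<j}\xi^{j-1-l}\op JD^lu
\end{align}
is $O(\lambda^{-2}t^{-1+\gamma})$ in $L^2$ for $j\le3$, and in $L^\infty$ for
$j\le2$. We substitute $\op Ju=V+2itP$ in \eqref{types} and apply
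\eqref{replace} to every derivative of $u$. Each product has at most one
factor of order three. The errors are $O(\lambda^{-20}t^{-3/2+2\gamma})$ in
$L^2$, and they are $\simeq0$ because $\lambda^{-20}=h^{-0.06}$. Thus $F$ is
equivalent to a linear combination of
\begin{align}\label{reduced}
 \chi\xi^nu_{\sigma_1}u_{\sigma_2}D^jV_\sigma\quad(n\le3,\ j\le2)
 \qquad\text{and}\qquad \chi\xi^nX\quad(n\le8).
\end{align}
Here $X$ is a product of three factors $u_\pm$, or $t$ times a product of five
such factors.

Let $B$ be $\chi$ times a polynomial of degree at most $8$, possibly divided
by one of the non-zero polynomials $\Omega$. Then
$|B|+\jb\xi|B'|\le C\lambda^{-12}$. We shall use that $S(D-\xi_0)$ and
$S(D^2-\xi_0^2)$ have norm $O(h^{3/4})$ on $L^2$.

If $X$ has charge $k$, then $\|X\|_{L^2}\le Ct^{-1}$ and
$\|(D-k\xi)X\|_{L^2}\le Ct^{-2+\gamma}$. Hence
$0\simeq(D-\xi_0)(BX)\simeq-\Omega_kBX$. The choice $B=\chi\xi^n/\Omega_k$
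removes the second family in \eqref{reduced}.

Now let $b=Bu_{\sigma_1}u_{\sigma_2}$ and $k=\sigma_1+\sigma_2$. By
\eqref{replace} and \eqref{nls},
\[
 \|Db-k\xi b\|_{L^\infty}+\|i\pa_tb-\tfrac k2\xi^2b\|_{L^\infty}
 \le C\lambda^{-20}t^{-3/2+\gamma}.
\]
From $(D-\xi_0)(bD^jV_\sigma)\simeq0$ we therefore obtain
\begin{align}\label{rulex}
 bD^{j+1}V_\sigma\simeq(\xi_0-k\xi)\,bD^jV_\sigma,\qquad j=0,1.
\end{align}
Moreover $\op L(bV_\sigma)\simeq0$, because
$S\op L(bV_\sigma)=i\pa_t\bigl(S(bV_\sigma)\bigr)$ and
$\|bV_\sigma\|_{L^2}\le Ch^{1/2}$. Since
$i\pa_tV_\sigma=\sigma(\frac12D^2V_\sigma+F_\sigma)$ and $bF_\sigma\simeq0$, we
find with \eqref{rulex} that
\begin{align}\label{rulet}
 0\simeq2\op L(bV_\sigma)\simeq(k\xi^2-\xi_0^2)bV_\sigma+\sigma bD^2V_\sigma
 \simeq-\Omega_{k,\sigma}bV_\sigma.
\end{align}
By \eqref{rulex} we can remove the derivatives from $V_\sigma$ in
\eqref{reduced}. When $k=0$ this does not raise the degree in $\xi$. By
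\eqref{rulet} we can then discard all terms with
$\Omega_{k,\sigma}\not\equiv0$. We conclude that
\begin{align}\label{resonant}
 F\simeq q_+V+q_-\cc V,\qquad q_\pm=\chi(\xi)r_\pm(\xi)|u|^2,
\end{align}
where $r_\pm$ are polynomials of degree at most $3$, independent of $h$, and
$r_-=0$ unless $\xi_0=0$.

\smallskip
\emph{The interval $[t_1,t_2]$: resonant terms.}
Put $\tilde q_\pm(t,y)=q_\pm(t,y+\xi_0t)$. By \eqref{replace} and \eqref{pw},
$|u|\le Ct^{-1/2}\jb\xi^{-2}$ on $\supp\chi$. Together with \eqref{ray}, this
gives
\[
 |\tilde q_\pm(t,y)|\le\frac Ct
 \min\bigl\{\jb{y/t}^{-1},\ |y/t|^{2/5}+t^{-1/5}\bigr\}.
\]
We use the first bound for $t\le|y|$ and the second for $t\ge|y|$, and obtain
\begin{align}\label{integrable}
 \sup_{y\in\R}\int_{t_1}^{t_2}|\tilde q_\pm(t,y)|\,dt\le C
\end{align}
with $C$ independent of $h$.

Since $\bigl|\pa_x|u|^2\bigr|\le2t^{-1}|u||\op Ju|$, we have
$\|\pa_xq_\pm\|_{L^2}\le C\lambda^{-4}t^{-3/2+\gamma}$. This controls the
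$C^{1/2}$ seminorm of $q_\pm$, so \eqref{kernel} yields
\[
 \|S(q_\pm V_\pm)-\tilde q_\pm SV_\pm\|_{L^2}
 \le Ch^{-3/8}\lambda^{-4}t^{-3/2+2\gamma}\le Ch^{1/10}t^{-1}.
\]
If $\xi_0=0$, then $S\cc V=\op U(-2t)\cc z$, which differs from $\cc z$ by
$O(h^{3/2}t^{1+\gamma})=O(h^{2/5})$ in $L^2$. Hence \eqref{resonant} becomes
\[
 i\pa_t(z-\rho)=\tilde q_+z+\tilde q_-\cc z,\qquad
 \rho(t_1)=0,\quad\|\rho(t)\|_*\le Ch^c
\]
for some function $\rho$ and some $c>0$. For each fixed $y$, Gronwall's
inequality and \eqref{integrable} give
\[
 |z(t_2,y)|\le|\rho(t_2,y)|+C|z(t_1,y)|
 +C\int_{t_1}^{t_2}|\rho(t,y)|\frac{dt}t.
\]
We integrate against $|\psi|$ and use \eqref{early}. The result is
$\|z(t_2)\|_*\to0$.
\end{proof}

\medskip
\noindent\underline{\bf Step 4:}\
We turn to high frequencies. For $T\ge1$ let $\omega_T=\jb{x/T}^{-1}$, and let
$\|\cdot\|_T$ be the norm of $L^2([T,2T]\times\R)$. We recall the smoothing
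estimates of Kenig, Ponce and Vega \cite[Section~2]{KPV}:
\begin{gather*}
 \||D|^{1/2}\op U(t)\phi\|_{L^\infty_xL^2_t}\le C\|\phi\|_{L^2},\\
 \Bigl\|\pa_x\int_0^t\op U(t-t')G(t')\,dt'\Bigr\|_{L^\infty_xL^2_t}
 \le C\|G\|_{L^1_xL^2_t}.
\end{gather*}
Since $\|\omega_T\|_{L^2}^2=\pi T$, the first estimate and its dual imply
\begin{gather}
 T^{-1/2}\|\omega_T|D|^{1/2}\op U(t)\phi\|_T\le C\|\phi\|_{L^2},\label{sm1}\\
 \Bigl\||D|^{1/2}\int_T^{2T}\op U(-t)G(t)\,dt\Bigr\|_{L^2}
 \le CT^{1/2}\|\omega_T^{-1}G\|_T.\label{sm2}
\end{gather}
Suppose that $G$ is supported in $T'\le t\le2T'$, that $\op Lw=G$, and that
$w$ vanishes either before or after this interval. The second estimate,
after translating or reversing time, and the energy inequality give
\begin{align}\label{sm3}
 \sup_t\|w(t)\|_{L^2}+T^{-1/2}\|\omega_T\pa_xw\|_T
 \le CT'^{1/2}\|\omega_{T'}^{-1}G\|_{T'}.
\end{align}

\begin{lem}\label{lem_tail}
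If $\eps$ is small, then $\|a\|_{L^2(|\xi|\ge R)}=o(R^{-3})$ as $R\to\infty$.
\end{lem}

\begin{proof}
Let $\Pi_R=1-\chi_0(D/R)$ for $R\ge1$. Fix $T\ge1$, write $\omega=\omega_T$, and
set
\[
 Y(R)=T^{-1/2}\|\omega\pa_x\Pi_Ru\|_T,\qquad
 d(R)=T^\gamma\bigl(T^{-1}R^{-5/2}+R^{-3}\bigr).
\]
The operators $\Pi_R$ are bounded on $L^2$ and $L^\infty$ with the weight
$\omega^{-1}$, uniformly in $R,T\ge1$. For $R\ge8$, the Fourier transform of
$N(u-\Pi_{R/8}u)$ is supported in $|\xi|\le3R/4$. Thus
$\Pi_RN(u)=\Pi_R\bigl(N(u)-N(u-\Pi_{R/8}u)\bigr)$, and \eqref{pw} and
\eqref{apriori} give
\begin{align}\label{source}
 T^{1/2}\|\omega^{-1}\Pi_RN(u)\|_T\le C\eps^2\bigl(Y(R/8)+T^\gamma R^{-3}\bigr).
\end{align}

Let $v=\op U(t-T)\Pi_Ru(T)$. Then $\op Jv$ is also a free solution with
frequencies $|\xi|\ge R$, and \eqref{apriori} gives
$\|v\|_{L^2}\le CT^\gamma R^{-3}$ and $\|\op Jv\|_{L^2}\le CT^\gamma R^{-2}$.
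Since $\omega|\pa_xv|\le|v|+T^{-1}\omega|\op Jv|$ on $[T,2T]$, applying
\eqref{sm1} to $\op Jv$ gives $T^{-1/2}\|\omega\pa_xv\|_T\le Cd(R)$. By Duhamel's
formula, \eqref{sm3} and \eqref{source},
\[
 Y(R)\le Cd(R)+C\eps^2Y(R/8),\qquad R\ge8.
\]
Also $Y(R)\le Cd(R)$ for $1\le R\le8$, and $d(R/8)\le8^3d(R)$. For small $\eps$,
induction yields $Y(R)\le Cd(R)$ for all $R\ge1$, uniformly in $T$. Now
\eqref{sm2} and \eqref{source} show that
\[
 \|\Pi_Ru(2T)\|_{L^2}\le\|\Pi_Ru(T)\|_{L^2}+CR^{-1/2}d(R),\qquad R\ge8.
\]
We sum this over the powers of two from a fixed $T_0$ up to the one,
$T_R$, that lies in $[R^{10},2R^{10})$:
\[
 R^3\|\Pi_Ru(T_R)\|_{L^2}\le R^3\|\Pi_Ru(T_0)\|_{L^2}
 +CT_0^{\gamma-1}+CR^{10\gamma-1/2}.
\]
The first term on the right tends to zero as $R\to\infty$, since
$u(T_0)\in H^3$. As $T_0$ is arbitrary, $\|\Pi_Ru(T_R)\|_{L^2}=o(R^{-3})$.
Finally, for $|\xi|\ge2R$ we have $pa^2\log T_R\le CR^{-2}\log R$. For large $R$,
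\eqref{amp} therefore gives $a(\xi)\le2|\alpha(T_R,\xi)|+CR^{-2}\jb\xi^{-2}$ in
this range, and the lemma follows.
\end{proof}

\medskip
\noindent\underline{\bf Step 5:}\
We now solve a final state problem. This approach goes back to Ozawa
\cite{Oz}, and correctors for non-resonant harmonics appear in \cite{MTT} and
\cite{ST}. Here the final state has to be almost as rough as
$H^3\cap H^{2,1}$ permits, while the solution must stay in that space.

\begin{lem}\label{lem_final}
Assume \eqref{gi} and $p\ge0$. Let $\xi_*\ge0$, $s>1/2$ and $r>7/2$. Let $g$
vanish on $(-\infty,\xi_*]$, be smooth on $(\xi_*,\infty)$, and satisfy there
\[
 |g^{(j)}(\xi)|\le C_j\min\{1,\xi-\xi_*\}^{s-j}\jb\xi^{-r},\qquad j\ge0.
\]
For every sufficiently small $\delta>0$ there is $\varphi$ with
$\|\varphi\|_{H^3\cap H^{2,1}}\le C\delta$ such that the solution to \eqref{nls}
satisfies
\[
 \|u(t)\|_{L^2}=M_{\delta|g|}(\log t)^{1/2}+O(t^{-1/2}).
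\]
\end{lem}

\begin{proof}
Decreasing $s$ weakens the hypothesis, so we may assume $s<1$. Constants may
depend on $g$ but not on $\delta$. For $t\ge1$ we write $\xi=x/t$ and
\[
 \varrho=\min\{1,|\xi-\xi_*|+t^{-1/2}\},\qquad
 [v]_k=t^{-1/2}e^{ikx^2/2t}v(t,x/t).
\]
Note that $t\varrho^2\ge1$. Direct calculation gives
\begin{gather*}
 \pa_x[v]_k=[ik\xi v+t^{-1}\pa_\xi v]_k,\qquad
 \op L[v]_k=\Bigl[\frac{k(1-k)}2\xi^2v+\Lambda_kv\Bigr]_k,\\
 \Lambda_k=i\pa_t+\frac{i(k-1)}t\Bigl(\xi\pa_\xi+\frac12\Bigr)
 +\frac1{2t^2}\pa_\xi^2.
\end{gather*}

\smallskip
\emph{An expansion away from $\xi_*$.}
We first work in the region $\xi-\xi_*\ge t^{-1/2}$, where $\varrho\le2\xi$.
Let $\op S_n$ consist of the smooth functions $v$ on this region such that,
for all $j,l\ge0$,
\[
 |(t\pa_t)^l\pa_\xi^jv|\le
 C\delta^3(1+\log t)^K\varrho^{3s-j}\jb\xi^{-7}(t\varrho^2)^{-n},
\]
with $C$ and $K$ depending on $j,l$. Let $\op M_n$ be the set of finite sums of
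terms $[v]_k$ with $v\in\op S_n$ and $k$ odd. The function
\[
 W=\delta g\exp\Bigl(-i\nu\int_0^{\log t}
 \frac{\delta^2|g|^2\,d\tau}{1+2p\delta^2|g|^2\tau}\Bigr)
\]
solves $it\pa_tW=\nu|W|^2W$. It satisfies $|W|\le\delta|g|$,
$W-\delta g\in\op S_0$ and $\|W(t)\|_{L^2}^2=M_{\delta|g|}(\log t)$. Put
$\ell=\delta[g-\frac i{2t}g'']_1$. We claim that there is $u_1$ with
\begin{align}\label{formal}
 u_1-[W-\delta g]_1\in\op M_1,\qquad \op Lu_1-N(\ell+u_1)\in t^{-1}\op M_2.
\end{align}

In expanding $N$ we use the following rule. A product of three factors
$W_\pm$ and a polynomial of degree at most three lies in $\op S_0$. The index
rises by one for each occurrence of $t^{-1}\pa_\xi$ and for each replacement
of $W$ by $\delta g''/t$. It rises by $n$ for each replacement of $W$ by an
element of $\op S_n$.

Start with $u_1=[W-\delta g]_1$. Since $N_1(W,i\xi W)=\nu|W|^2W$, the residual
$\op Lu_1-N(\ell+u_1)$ has the form $t^{-1}\sum_k[E_k]_k$ with $E_k\in\op S_0$ and
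$E_1\in\op S_1$. We improve it by two operations.
\begin{itemize}
\item[(a)]
If $k\ne1$ and $E_k\in\op S_n$, add $[v]_k$ to $u_1$, where
$v=2E_k/(k(k-1)t\xi^2)$. Because $\varrho\le2\xi$, both $v$ and $\xi\pa_\xi v$
lie in $\op S_{n+1}$. Hence $t^{-1}[E_k]_k$ is cancelled, and all new terms of
the residual lie in $t^{-1}\op M_{n+1}$.
\item[(b)]
If all $E_k$ lie in $\op S_1$, add $[v]_1$ to $u_1$, where $v$ is obtained by
integrating
\[
 it\pa_tv=\nu(2|W|^2v+W^2\cc v)-E_1
\]
from $t=\infty$. The propagator from $t'$ to $t\le t'$ has norm at most
$(t'/t)^{C\delta^2}$, while $E_1$ decays like $t^{-1}$ up to logarithms. The
equations for $\pa_\xi^jv$ have the same homogeneous part, so induction on $j$
gives $v\in\op S_1$ when $C\delta^2\le1/2$. The new residual has
$E_1\in\op S_2$, and $E_k\in\op S_1$ for $k\ne1$.
\end{itemize}
Applying (a) with $n=0$, then (b), then (a) with $n=1$, we obtain
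\eqref{formal}.

\smallskip
\emph{The approximate solution.}
Let $\zeta_0$ be smooth, with $0\le\zeta_0\le1$, $\zeta_0=0$ on $(-\infty,1]$ and
$\zeta_0=1$ on $[2,\infty)$. Put $\zeta=\zeta_0(\sqrt t(\xi-\xi_*))$ and
\[
 u_0=\delta e^{i\pi/4}\op U(t)\op F^{-1}g=\delta[\op U(-1/t)g]_1,\qquad
 u_{\rm a}=u_0+\zeta u_1.
\]
The conditions $s>1/2$ and $r>7/2$ ensure that
$\op F^{-1}g\in H^3\cap H^{2,1}$. Hence
$u_{\rm a}\in C([1,\infty);H^3\cap H^{2,1})$, with norm $O(\delta)$ at $t=1$. With
$e_j=\min\{3/2,7/2-j\}$ we claim that
\begin{align}\label{linear}
 |\pa_x^j(u_0-\zeta\ell)|\le
 C\delta t^{-1/2}\varrho^s(t\varrho^2)^{-s-1/2}\jb\xi^{-e_j},\qquad j\le4.
\end{align}
To prove this, fix $t$ and split $g=(1-\zeta)g+\zeta g$.

The contribution of $(1-\zeta)g$ to $\pa_x^ju_0$ has modulus
$\delta|\int e^{iy\beta}\phi(\beta)\,d\beta|$, where $y=x-\xi_*t$, the function
$\phi$ is supported in $0\le\beta\le2t^{-1/2}$, and
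$|\phi^{(l)}|\le C_l\beta^{s-l}$. A dyadic piece $\beta\sim2^{-n}$ contributes at
most $C\delta2^{-n(1+s)}\jb{2^{-n}y}^{-2}$. The sum is at most
$C\delta(\sqrt t+|y|)^{-1-s}$, which is bounded by the right-hand side of
\eqref{linear}.

For $\zeta g$, put $\varpi=\varrho^{s-4}\jb\xi^{-7/2}$. Then
$|\pa_\xi^{4+j}(\zeta g)|\le C_jt^{j/2}\varpi$ for all $j$. The same bounds hold
for $\op U(-\tau)\pa_\xi^{4+j}(\zeta g)$ when $0\le\tau\le1/t$. Indeed, rescale
$\xi$ by $\sqrt t$ and use a partition of unity by unit intervals. The operators
$\op U(\tau')$, $|\tau'|\le1$, commute with translations and are equicontinuous
on the Schwartz class. The pieces can be summed because
$\varpi(\xi')\le C\varpi(\xi)\jb{\sqrt t(\xi-\xi')}^8$. Taylor's formula in
$\tau$ now gives
\[
 \Bigl|\pa_\xi^j\Bigl(\op U(-1/t)(\zeta g)
 -\zeta\bigl(g-\tfrac i{2t}g''\bigr)\Bigr)\Bigr|\le C_jt^{-2+j/2}\varpi.
\]
Here we also used that $(\zeta g)''-\zeta g''$ is supported where
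$t\varrho^2\le9$. Since $t^{-2}\varrho^{s-4}=\varrho^s(t\varrho^2)^{-2}$,
\eqref{linear} follows.

We also have
\begin{align}\label{ua}
 |\pa_x^j(\zeta\ell+\zeta u_1)|+|\pa_x^ju_{\rm a}|
 \le C\delta t^{-1/2}\varrho^s\jb\xi^{-e_j},\qquad j\le4.
\end{align}
No logarithm appears in \eqref{ua}: we have $|W|\le\delta|g|$, and every term
that contains a logarithm has a spare factor $(t\varrho)^{-1}\le t^{-1/2}$.

Since $\op Lu_0=0$, the error $\op E=\op Lu_{\rm a}-N(u_{\rm a})$ equals
\[
 \bigl\{\op L(\zeta u_1)-N(\zeta\ell+\zeta u_1)\bigr\}
 +\bigl\{N(\zeta\ell+\zeta u_1)-N(u_{\rm a})\bigr\}.
\]
The first brace vanishes for $\xi-\xi_*\le t^{-1/2}$, and \eqref{formal} applies
to it for $\xi-\xi_*\ge2t^{-1/2}$. In between we have $t\varrho^2\le9$, and it
is enough that both of its terms lie in $t^{-1}\op M_0$. This is true because
multiplication by $\zeta$ preserves $\op S_n$ and the harmonics $k\ne1$ of $u_1$
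have the form given in (a). The second brace is estimated by \eqref{linear}
and \eqref{ua}. Altogether, for $j\le3$,
\[
 |\pa_x^j\op E|\le C\delta^3(1+\log t)^Kt^{-2-s}\varrho^{s-1}\jb\xi^{-5/2}.
\]
As $s>1/2$, the function $\varrho^{s-1}\jb\xi^{-3/2}$ is bounded in $L^2_\xi$.
With $\mu=(s-1/2)/2>0$ we obtain
\begin{align}\label{error}
 \|\jb{x/t}\pa_x^j\op E(t)\|_{L^2}\le C\delta^3t^{-2-\mu},\qquad j\le3.
\end{align}

\smallskip
\emph{The exact solution.}
Let $\op X$ be the Banach space of functions on $[1,\infty)\times\R$ with norm
\[
 \|G\|_{\op X}=\sup_{T=1,2,4,\dots}T^{3/2+\mu}
 \sum_{j\le3}\|\omega_T^{-1}\pa_x^jG\|_T.
\]
By \eqref{error}, $\|\op E\|_{\op X}\le C\delta^3$. For $G\in\op X$ let
$w=i\int_t^\infty\op U(t-t')G(t')\,dt'$, so that $\op Lw=G$. For $j\le2$,
\[
 \|\op J\pa_x^jw(t)\|_{L^2}\le\int_t^\infty\|\op J\pa_x^jG\|_{L^2}\,dt'
 \le Ct^{-\mu}\|G\|_{\op X}.
\]
We combine this with $x=\op J+tD$ and with \eqref{sm3}, summed over dyadic
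$T'\ge T$. For $T\le t\le2T$ the result is
\begin{align}\label{w}
 \|\omega_T^{-1}w(t)\|_{H^2}+\|w(t)\|_{H^3}+T^{-1/2}\|\omega_T\pa_x^4w\|_T
 \le CT^{-1-\mu}\|G\|_{\op X}.
\end{align}
By the Sobolev inequality, $\omega_T^{-1}|w|_1$ and $|\pa_x^2w|$ obey the same
bound pointwise.

Consider the map $\Psi(G)=N(u_{\rm a}+w)-N(u_{\rm a})-\op E$ on the ball
$\|G\|_{\op X}\le\delta$. For $j\le3$, each term of $\pa_x^j(\Psi(G)+\op E)$ is a
product of three factors, at least one of which comes from $w$. Up to
permutation, their orders are bounded by $(4,1,1)$, $(3,2,1)$ or $(2,2,2)$.
We estimate the $w$-factor of highest order in $\|\cdot\|_T$, and the other two
factors in $L^\infty$. By \eqref{ua} and \eqref{w}:
\begin{itemize}
\item a factor of order at most one supplies a weight $\omega_T$;
\item a factor of order two or three costs no weight, and a $w$-factor of
order two taken in $\|\cdot\|_T$ supplies $\omega_T$;
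\item a factor of order four costs at most $\omega_T^{-1}$.
\end{itemize}
In every case at least one weight $\omega_T$ remains, and the two $L^\infty$
factors contribute $C\delta^2T^{-1}$. By trilinearity,
\[
 \|\Psi(G)\|_{\op X}\le C\delta^3,\qquad
 \|\Psi(G)-\Psi(G')\|_{\op X}\le C\delta^2\|G-G'\|_{\op X}.
\]
For small $\delta$ there is a fixed point. Then $u=u_{\rm a}+w$ belongs to
$C([1,\infty);H^3\cap H^{2,1})$, solves $\op Lu=N(u)$, and has norm $O(\delta)$
at $t=1$. From \eqref{formal}, \eqref{linear} and \eqref{w} we get
$\|u(t)-[W]_1\|_{L^2}=O(t^{-1/2})$.

It remains to reach $t=0$. The substitution $u\mapsto\cc{u(1-t)}$ leads to
another cubic equation satisfying \eqref{gi}. For such an equation, whatever
the sign of $p$, data of size $O(\delta)$ in $H^3\cap H^{2,1}$ have a unique
solution of size $O(\delta)$ on $[0,1]$; see \cite[Sections~4 and~5]{SagSu}.
So $u$ extends to $t=0$, and we take $\varphi=u(0)$.
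\end{proof}

\medskip
\noindent\underline{\bf Final step:}\
We first prove Theorem~\ref{thm1}. By \eqref{mass} it suffices to study $M_a$.
Monotone convergence gives
\[
 \lim_{\tau\to\infty}\tau M_a(\tau)=\int_{\{a>0\}}\frac{d\xi}{2p(\xi)}.
\]
This is positive by \eqref{nonzero} and the continuity of $a$, and it is finite
in case (III). This proves (1).

In case (I), \eqref{amp} shows that $m$ exists and equals $a(\xi_0)$. The
inequality in \eqref{const} follows from \eqref{amp} at $t=1$ and from
$|\alpha(1,\xi)-\hat\varphi(\xi)|\le\int_0^1\|N(u)\|_{L^1}\,dt\le C\eps^3$.
A change of variables gives
\[
 \tau^{1/2}M_a(\tau)=\int_\R
 \frac{a(\xi_0+\tau^{-1/2}y)^2\,dy}{1+2c_0y^2a(\xi_0+\tau^{-1/2}y)^2}
 \longrightarrow\frac{\pi m}{\sqrt{2c_0}},
\]
because the integrand is at most $C\min\{1,y^{-2}\}$. If $m=0$, put
$b_\tau(y)=\tau^{1/3}a(\xi_0+\tau^{-1/3}y)^2$. Lemma~\ref{lem_zero} shows that
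$b_\tau(y)\le C|y|$ and that $b_\tau\to0$ pointwise. Therefore
\[
 \tau^{2/3}M_a(\tau)=\int_\R\frac{b_\tau(y)\,dy}{1+2c_0y^2b_\tau(y)}
 \longrightarrow0,
\]
the integrand being at most $C\min\{|y|,y^{-2}\}$. This proves (2).

In case (II) we have $M_a(\tau)\le R/(c_0\tau)+\|a\|_{L^2(|\xi|\ge R)}^2$. Take
$R=c\tau^{1/7}$ with $c>0$. By Lemma~\ref{lem_tail},
$\limsup_{\tau\to\infty}\tau^{6/7}M_a(\tau)\le c/c_0$. Letting $c\to0$ proves (3).

The first assertion of Theorem~\ref{thm2} follows at once from
Theorem~\ref{thm1}. So does the converse in case (III). In case (I) the
exponent $1/4$ is attained by $\varphi=\delta\psi$ with $\hat\psi(\xi_0)\ne0$ and
$\delta$ small, by \eqref{const}. For the remaining exponents we use
Lemma~\ref{lem_final}. In case (II) we take $\xi_*=0$. In case (I) we take
$\xi_*=\xi_0$, after arranging $\xi_0\ge0$ by the reflection $x\mapsto-x$.
\begin{itemize}
\item
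For $0\ne g\in C_0^\infty((\xi_*,\infty))$, the product
$\tau M_{\delta|g|}(\tau)$ has a finite positive limit. This gives $\theta=1/2$.
\item
In case (I), let $g=(\xi-\xi_0)^se^{-(\xi-\xi_0)}$ for $\xi>\xi_0$, with $s>1/2$.
Rescaling and dominated convergence give
\[
 \tau^{\frac{2s+1}{2s+2}}M_{\delta g}(\tau)\longrightarrow
 \int_0^\infty\frac{\delta^2y^{2s}\,dy}{1+2c_0\delta^2y^{2s+2}}\in(0,\infty).
\]
Thus $\theta=\frac{2s+1}{4s+4}$, which takes every value in $(1/3,1/2)$.
\item
In case (II), let $g=\zeta_0(\xi)\xi^{-r}$ with $r>7/2$. In the same way,
\[
 \tau^{1-\frac1{2r}}M_{\delta g}(\tau)\longrightarrow
 \int_0^\infty\frac{\delta^2\,dy}{y^{2r}+2c_0\delta^2}\in(0,\infty).
\]
Thus $\theta=\frac12-\frac1{4r}$, which takes every value in $(3/7,1/2)$.
\end{itemize}
Both theorems are proved.\qed

\begin{rmk}\label{rmk_final}
Let $N=-i|u_x|^2u$, so that $\xi_0=0$. Take $\varphi=\delta\psi$, where
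$\hat\psi\in C_0^\infty((0,\infty))$ is non-negative, and positive on $[1,2]$.
On a fixed interval $[0,T]$ we have $u=\delta\,\op U(t)\psi+O(\delta^3)$ in $H^2$.
By Duhamel's formula, $\delta^{-3}|\alpha(T,0)|$ converges as $\delta\to0$ to
\[
 \frac1{2\pi}\left|\iint\frac{\xi_1+\xi_2}{\xi_2}
 \bigl(1-e^{iT\xi_1\xi_2}\bigr)
 \hat\psi(\xi_1)\hat\psi(\xi_2)\hat\psi(\xi_1+\xi_2)\,d\xi_1d\xi_2\right|.
\]
By the Riemann--Lebesgue lemma, this has a positive limit as $T\to\infty$.
Since $|m-|\alpha(T,0)||\le C\delta^3T^{-1/5}$ by \eqref{amp}, the ratio
$m/\delta^3$ has the same positive limit as $\delta\to0$. For small $\delta$, the
norm $\|u(t)\|_{L^2}$ is therefore of exact order $\delta^{3/2}(\log t)^{-1/4}$
as $t\to\infty$, although $\hat\varphi$ vanishes near $\xi_0$.

By \eqref{const}, data with $m=0$ satisfy $|\hat\varphi(\xi_0)|\le C\eps^3$. We
do not know whether they form a submanifold of real codimension two.
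\end{rmk}

\end{document}
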